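\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\const}{const}
\newcommand{\CC}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\fV}{\mathfrak V}
\newcommand{\W}{\mathcal W}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\OO}{\mathrm O}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{The simplest 3--3 relation has five families of solutions, and two-cocycles give one of them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the nonzero Grassmann-algebraic relations for the Pachner move 3--3 that have one anticommuting variable per tetrahedron and quasi-Gaussian 4-simplex weights. No general position assumption is made. These relations form a variety of pure dimension~24. Up to gauge transformations and symmetries of the move, it has exactly five irreducible components, and we parameterize each of them. The relations that Korepanov obtained from 2-cocycles are dense in only one of the five. We also give the exact form of his parameterization: every nowhere vanishing cocycle yields a relation, and a relation arises in this way if and only if the three weights on one of its sides satisfy an explicit nonvanishing condition.
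\end{abstract}

\section{Introduction}\label{s:i}

\subsubsection*{Pachner move 3--3 and Grassmann weights}

Any two triangulations of a closed piecewise linear manifold are connected by Pachner moves~\cite{Pachner}, so algebraic identities imitating these moves are a natural source of manifold invariants. We study the identity~\eqref{33} below, which imitates the four-dimensional move 3--3. Each tetrahedron carries one Grassmann variable. Each 4-simplex carries a \emph{quasi-Gaussian} weight, that is, a pure spinor in the variables of its five faces. Gluing is expressed by the Berezin integral.

\subsubsection*{The parameterization by 2-cocycles}

Korepanov and Sadykov~\cite{KS} found an 18-parameter family of such relations. Korepanov then showed that a generic 2-cocycle on the 5-simplex produces a relation~\cite[Theorem~10]{K}, and concluded from a parameter count that a Zariski open set of relations is obtained~\cite[Subsection~5.4]{K}. This parameterization underlies the later work on the constant in the relation~\cite{coeff}, on manifold invariants~\cite{partI,partII}, and on linear hexagon relations~\cite{nonconst}.

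These results concern generic parameters. They do not say which open set is obtained, and a parameter count cannot show that it is dense, because the variety of all relations may be reducible. As far as we know, both questions have remained open.

\subsubsection*{The results of this paper}

Call a boundary tetrahedron \emph{idle} if the common value of the two sides of the relation either does not contain its variable or is divisible by it. Our main result, Theorem~\ref{th:main}, says that every irreducible component of the variety of relations has dimension~24, and that, up to gauge transformations and symmetries of the move, there are \emph{exactly five components}. At a generic point they have $0$, $1$, $2$, $3$ and~$9$ idle tetrahedra. The number 24 includes the six scalings of integration variables, which are not among the 18 parameters of~\cite{KS,K}.

The cocycle relations are dense only in the components without idle tetrahedra. So the parameterization of~\cite{K} misses four families of the same dimension as its own. On the other hand, \emph{every} relation without idle tetrahedra is a limit of cocycle relations (Theorem~\ref{th:closure}).

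We also replace the word ``generic'' in the parameterization itself by a necessary and sufficient condition (Theorem~\ref{th:cocycle}), and determine which elements of the Grassmann algebra can occur as a side of the relation (Theorem~\ref{th:side}). None of the proofs uses a computer.

\subsubsection*{The method and its sources}

After a gauge transformation, the common value of the two sides is the exponent of a quadratic form with 36 coefficients. Nine of these can be absorbed in the left-hand weights, and nine others in the right-hand weights. The variety of relations thus becomes a fiber product over the remaining 18 coefficients. We control it by an inequality for each side separately, of the kind that defines semismall maps.

Several ingredients are borrowed. Operators supported in one row or column of table~\eqref{table} were introduced in~\cite{KS}. Edge operators and their normalization are from~\cite{K}, and their partial scalar products were found, in the generic case, in~\cite{coeff}. The space of cocycles modulo a given one, with its bilinear form, is the analogue of a construction for 3-cocycles in~\cite[Section~7]{hept}.

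\subsubsection*{Organization of the paper}

In what follows,
\begin{itemize}\itemsep 0pt
 \item Section~\ref{s:basic} translates the relation into linear algebra,
 \item Section~\ref{s:side} studies the ways of writing a given element as one side of the relation,
 \item Section~\ref{s:cocycle} characterizes the relations coming from cocycles,
 \item Section~\ref{s:est} proves the inequality mentioned above,
 \item and Section~\ref{s:all} finds all the components.
\end{itemize}

\section{Basic facts about quasi-Gaussian weights}\label{s:basic}

\subsection{Lagrangian spaces of operators}

We work over~$\CC$. For a Grassmann variable~$x_t$, let $\V_t$ be the plane spanned by the left derivative~$\partial_t$ and the left multiplication by~$x_t$. For $n$ variables, the anticommutator is a scalar product on $\V=\bigoplus_t\V_t$. The sum is orthogonal, $\partial_t$ and~$x_t$ are isotropic, and $\langle\partial_t,x_t\rangle=1$. We write $\langle d,d'\rangle_t$ for the scalar product of the $\V_t$-components of $d$ and~$d'$. Isotropic subspaces of dimension~$n$ will be called \emph{Lagrangian}.

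\begin{dfn}
A nonzero element of the Grassmann algebra is \emph{quasi-Gaussian} if its annihilator in~$\V$ is Lagrangian.
\end{dfn}

We use the following standard facts, see~\cite{C} or~\cite[Section~2]{K}. Quasi-Gaussian elements, taken up to a factor, correspond bijectively to Lagrangian subspaces. They form a smooth projective variety of dimension $n(n-1)/2$ with two components, consisting of even and of odd elements. Those with nonzero constant term are the multiples of
\begin{equation}\label{gauss}
\exp\Bigl(-\frac12\sum_{t,t'}F_{tt'}x_tx_{t'}\Bigr),\qquad F^{\mathrm T}=-F,
\end{equation}
and the annihilator of~\eqref{gauss} is spanned by the operators $\partial_t+\sum_{t'}F_{tt'}x_{t'}$. Every Lagrangian subspace takes this form after some interchanges $\partial_t\leftrightarrow x_t$.

Lagrangian subspaces containing an isotropic subspace~$N$ correspond to Lagrangian subspaces of $N^\perp/N$. If $L$ is Lagrangian in an orthogonal sum $U\oplus U'$, its projection to~$U$ is the orthogonal complement of $L\cap U$ in~$U$. Consequently, $L$ is given by the subspaces $N=L\cap U$ and $N'=L\cap U'$ together with an anti-isometry $N^\perp/N\to N'^\perp/N'$.

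\subsection{The move 3--3 and the gluing of weights}

Let $\sigma_i$ be the 4-face of $\Delta^5=123456$ opposite vertex~$i$, and let $t_{ij}=\sigma_i\cap\sigma_j$. A \emph{weight} of~$\sigma_i$ is a quasi-Gaussian element in the five variables~$x_t$, $t\subset\sigma_i$. The equation to be solved is
\begin{multline}\label{33}
\iiint \W_{12345}\W_{12346}\W_{12356}\,\mathrm dx_{1234}\,\mathrm dx_{1235}\,\mathrm dx_{1236}\\
=\const\iiint \W_{12456}\W_{13456}\W_{23456}\,\mathrm dx_{1456}\,\mathrm dx_{2456}\,\mathrm dx_{3456}.
\end{multline}
The six tetrahedra carrying the integration variables are \emph{inner}. The nine \emph{boundary} tetrahedra are the cells of the table
\begin{equation}\label{table}
\begin{array}{c|ccc}
 &\sigma_1&\sigma_2&\sigma_3\\ \hline
\sigma_4&2356&1356&1256\\
\sigma_5&2346&1346&1246\\
\sigma_6&2345&1345&1245
\end{array}
\end{equation}
Its rows, numbered $a=1,2,3$, correspond to the 4-simplices of the left-hand side (l.h.s.), and its columns, numbered $j=1,2,3$, to those of the right-hand side (r.h.s.). Whatever we prove for the l.h.s.\ and rows holds also for the r.h.s.\ and columns.

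Let $R_a$ be the sum of the planes~$\V_t$ in row~$a$. The annihilator of the weight~$\W_a$ belonging to this row is a Lagrangian subspace
\[
L_a\subset R_a\oplus I_a,\qquad I_a=E_{aa'}\oplus E_{aa''},\qquad \{a,a',a''\}=\{1,2,3\},
\]
where $E_{aa'}$ and~$E_{a'a}$ are two copies of~$\V_t$ for the inner tetrahedron~$t$ shared by the 4-simplices of rows $a$ and~$a'$. We identify these copies by the anti-isometry
\[
\overline{\beta\partial_t+\gamma x_t}=\beta\partial_t-\gamma x_t .
\]
Vectors $v_a\in L_a$ and $v_{a'}\in L_{a'}$ \emph{match} if their components in $E_{aa'}$ and~$E_{a'a}$ correspond under it. The next lemma sharpens the gluing construction of~\cite[Subsection~5.2]{K}.

\begin{lemma}\label{l:glue}
The l.h.s.\ of~\eqref{33} is nonzero if and only if there is no nonzero matching triple $(v_1,v_2,v_3)$ with zero boundary part. In that case it is quasi-Gaussian, and its annihilator $\fV\subset R_1\oplus R_2\oplus R_3$ consists of the boundary parts of all matching triples.
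\end{lemma}

\begin{proof}
Let $\W$ be quasi-Gaussian with annihilator~$L$, and let $d_1,\dots,d_k$ be a basis of an isotropic space~$N$. The product $d_1\cdots d_k$ depends on the basis only through a nonzero factor, so it kills~$\W$ if $L\cap N\ne0$. If $L\cap N=0$, induction on~$k$ shows that $d_1\cdots d_k\W$ is nonzero and has the Lagrangian annihilator $(L\cap N^\perp)+N$.

Give the two weights adjacent to an inner tetrahedron~$t$ separate variables $x'_t$ and~$x''_t$. Apply the above to $\W=\W_1\W_2\W_3$, $L=\bigoplus L_a$, and the six operators $x'_t-x''_t$, $\partial'_t+\partial''_t$. Their product turns~$\W$ into the l.h.s.\ of~\eqref{33} multiplied by $\pm\prod_t(x'_t-x''_t)$. It remains to note that $L\cap N^\perp$ is the space of matching triples, and $L\cap N$ consists of those with zero boundary part.
\end{proof}

\subsection{The variety of relations}

Lemma~\ref{l:glue} describes the solutions of the form $0=0$, and we leave them aside.

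\begin{dfn}
A \emph{relation} is a sextuple of weights, each taken up to a factor, for which the two integrals in~\eqref{33} are nonzero and proportional. We denote the variety of relations by~$\Sol$, and the common annihilator of the two integrals by~$\fV$. A boundary tetrahedron~$t$ is \emph{idle} if $\fV\cap\V_t\ne0$.
\end{dfn}

The sextuples with nonzero integrals form a smooth variety of dimension~60, and the annihilator of each integral lies in a smooth variety of dimension~36. So $\Sol$ is locally given by 36 equations, and
\begin{equation}\label{lower}
\text{every irreducible component of $\Sol$ has dimension at least }24.
\end{equation}

The \emph{gauge group} is the product of the orthogonal groups~$\OO(\V_t)$ over all 15 tetrahedra. It is generated by scalings of the variables and interchanges $\partial_t\leftrightarrow x_t$. An element $g\in\OO(\V_t)$ acts on both annihilators involving~$t$. For an inner~$t$, its action on the second copy of~$\V_t$ is conjugated by the bar. By Lemma~\ref{l:glue}, the gauge group preserves~$\Sol$.

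\section{One side of the relation}\label{s:side}

\subsection{Which spaces occur}

Let $\fV$ be any Lagrangian subspace of $R_1\oplus R_2\oplus R_3$. Its \emph{realization} is a triple $(L_1,L_2,L_3)$ giving a nonzero l.h.s.\ with annihilator~$\fV$. Put
\[
G_a=\fV\cap R_a,\qquad n_a=3-\dim G_a,\qquad \hat R_a=G_a^\perp/G_a,\qquad \hat\fV=\fV/\textstyle\bigoplus_a G_a,
\]
with the complements taken in~$R_a$. Then $\dim\hat R_a=2n_a$. The space~$\hat\fV$ meets each~$\hat R_a$ in zero, and hence projects onto it. Therefore
\[
P_{aa'}=\hat\fV\cap(\hat R_a\oplus\hat R_{a'})
\]
has dimension $n_a+n_{a'}-n_{a''}$. We give~$P_{aa'}$ the scalar product induced by its embedding in~$\hat R_a$.

We call $n=(n_1,n_2,n_3)$ the \emph{type} of~$\fV$. If all $n_a\le2$, the inequalities $\dim P_{aa'}\ge0$ leave seven types, up to order. We assign a number~$e(n)$ to each:
\begin{equation}\label{e}
\begin{array}{c|ccccccc}
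n&222&221&220&211&111&110&000\\ \hline
e(n)&0&2&4&3&4&6&9
\end{array}
\end{equation}

For a realization, put $K_a=L_a\cap I_a$ and $k_a=\dim K_a$, so that $\dim(L_a\cap R_a)=k_a+1$. Let $J_a\subset I_a$ consist of the vectors that match both members of some matching pair in $K_{a'}\times K_{a''}$. The projection of~$L_a$ to~$I_a$ is~$K_a^\perp$, and Lemma~\ref{l:glue} gives $J_a\cap K_a=0$ and
\begin{equation}\label{nk}
n_a=2-k_a-\dim(J_a\cap K_a^\perp).
\end{equation}

\begin{lemma}\label{l:planes}
Let $n_1=n_2=2$ and $n_3\le2$. The gauge transformations of the three inner tetrahedra act freely on the realizations of\/~$\fV$, and the orbits correspond bijectively to nondegenerate planes $\Pi\subset P_{12}$.
\end{lemma}

\begin{proof}
By~\eqref{nk}, $k_1=k_2=0$. So, for $a=1,2$, the space $L_a/G_a$ is the graph of an anti-isometry $f_a\colon I_a\to\hat R_a$. Then $\fV/(G_1\oplus G_2)$ is the direct sum of the nondegenerate plane
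\[
\Pi=\{f_1(v)+f_2(\bar v)\colon v\in E_{12}\}
\]
and of a copy of~$L_3$ lying in $f_1(E_{13})\oplus f_2(E_{23})\oplus R_3$.

Conversely, let $\Pi\subset P_{12}$ be a nondegenerate plane, with projections $\Pi_a\subset\hat R_a$. It is Lagrangian in $\Pi_1\oplus\Pi_2$. Hence $\fV/(G_1\oplus G_2)$ is the sum of~$\Pi$ and a Lagrangian subspace of $\Pi_1^\perp\oplus\Pi_2^\perp\oplus R_3$. A realization with this~$\Pi$ amounts to a choice of anti-isometries $E_{12}\to\Pi_1$, $E_{13}\to\Pi_1^\perp$ and $E_{23}\to\Pi_2^\perp$. The integral is nonzero because $K_1=K_2=0$.
\end{proof}

\begin{theorem}\label{th:side}
The space~$\fV$ has a realization if and only if all $n_a\le2$ and, in the case of type~$222$, the plane~$P_{12}$ is nondegenerate.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{nk} and Lemma~\ref{l:planes}. The same lemma gives sufficiency for the types 222, 221 and~220, since a subspace of dimension at least~3 in the four-dimensional space~$\hat R_1$ contains a nondegenerate plane.

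For the other types, assume $n_2,n_3\le1$. If $n_a=1$, where $a=2$ or~$3$, put in~$L_a$ the space~$G_a$ and the graph of an anti-isometry $E_{a1}\to\hat R_a$. This identifies~$\hat R_a$ with~$E_{1a}$. If $n_a=0$, put just~$G_a$ in~$L_a$. Using these identifications, put a copy of $\fV/(G_2\oplus G_3)$ in~$L_1$. Finally, for each inner tetrahedron~$t$ not yet used, add~$\partial_t$ to one of the adjacent spaces and~$x_t$ to the other. By Lemma~\ref{l:glue}, this is a realization.
\end{proof}

Thus $\fV$ belongs to some relation exactly when it passes this test both for rows and for columns.

\subsection{How many realizations there are}

Denote the inner variables of the l.h.s.\ by $z_1,z_2,z_3$, so that $\W_a$ contains $z_a$ and~$z_{a+1}$, with indices modulo~3. Let $\xi_a$ be a linear form in the variables of row~$a$. The weights
\begin{equation}\label{trivial}
\W_a=(z_a-\lambda_az_{a+1})(1+z_a\xi_a),\qquad \lambda_1\lambda_2\lambda_3\ne0,1,
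\end{equation}
are quasi-Gaussian by the first paragraph of the proof of Lemma~\ref{l:glue}. Their product is $(1-\lambda_1\lambda_2\lambda_3)z_1z_2z_3$. So they form an irreducible 12-dimensional family of realizations of the space~$\fV_0$ spanned by all the~$\partial_t$.

\begin{theorem}\label{th:fiber}
The realizations of a space of type~$n$ form a variety of dimension at most $3+e(n)$. For~$\fV_0$, those not obtained from~\eqref{trivial} by inner gauge transformations form a set of dimension at most~$11$.
\end{theorem}

\begin{proof}
For the types 222, 221 and~220, the planes in~$P_{12}$ form a Grassmannian of dimension $2(2-n_3)=e(n)$, and Lemma~\ref{l:planes} applies. From now on we consider only the other four types.

The group $\prod_a\OO(R_a)$ acts on the triples~$(L_a)$ without changing the~$K_a$, and $\fV$ depends on the triple equivariantly. We divide the triples into pieces by conditions on the~$K_a$. Within one piece, the realizations of~$\fV$ have dimension at most that of the piece minus that of the orbit of~$\fV$.

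\emph{Orbits.} Isotropic subspaces of dimensions $1,2,3$ in~$R_a$ depend on $4,5,3$ parameters. Each group~$\OO(\hat R_a)$ acts freely on the possible spaces~$\hat\fV$: if $g$ preserves~$\hat\fV$, then $gv-v\in\hat\fV\cap\hat R_a=0$ for all $v\in\hat\fV$. For type~111, an element of $\OO(\hat R_1)\times\OO(\hat R_2)$ preserving~$\hat\fV$ fixes the lines $P_{13}$ and~$P_{23}$ pointwise, so there are finitely many such elements. Hence the orbits have dimensions at least
\[
20,\quad17,\quad14,\quad9\qquad\text{for the types}\quad211,\quad111,\quad110,\quad000 .
\]
If the type is~111 and the line~$P_{12}$ is nondegenerate, the stabilizer of~$\hat\fV$ in $\prod_a\OO(\hat R_a)$ preserves non-isotropic lines in $\hat R_1$ and~$\hat R_2$. It is then finite, and the orbit has dimension~18.

It is therefore enough to cover the triples of these four types by pieces of dimensions at most
\begin{equation}\label{goal}
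26,\quad24,\quad23,\quad20,
\end{equation}
respectively. We allow two exceptions: a 25-dimensional piece of type~111 with nondegenerate~$P_{12}$, and a piece of type~000 that leads to~\eqref{trivial}. (All spaces of type~000 lie in the orbit of~$\fV_0$.)

\emph{Pieces.} For a fixed~$K_a$ with $k_a=0,1,2$, the space~$L_a$ depends on $10,6,3$ parameters. If $k_a=2$, then $K_a$ is either the graph of an anti-isometry $E_{aa'}\to E_{aa''}$ (one parameter) or a sum of isotropic lines in these planes (no parameters). If $k_a=1$, write a generator of~$K_a$ as $p_{aa'}+p_{aa''}$. The two components are both non-isotropic (two parameters), or both isotropic and nonzero (one parameter), or one is zero and the other isotropic (no parameters). When $k_a=k_{a'}=1$, call the pair~$aa'$ \emph{tight} if $p_{aa'}$ and~$\bar p_{a'a}$ are linearly dependent. If it is not tight, then $J_{a''}=0$.

We go through the values of $(k_1,k_2,k_3)$, up to order, using~\eqref{nk}. The value $(0,0,0)$ gives type~222.
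\begin{itemize}\itemsep 2pt
\item $(0,0,1)$. If $p_{31}$ and~$p_{32}$ are nonzero, then $n_1=n_2=2$. Otherwise the dimension is~26 and the type is~211.

\item $(0,0,2)$. If $K_3$ is a graph, then $n_1=n_2=2$. Otherwise the dimension is~23 and the type is~110.

\item $(0,1,1)$. The dimension is 22 plus the number of parameters in $K_2$ and~$K_3$. If the pair~23 is not tight, the type is~211 and the dimension is at most~26. Let it be tight.

If $p_{23}$ and~$p_{32}$ are both non-isotropic, we have three parameters and type~111. A nonzero vector of~$E_{21}$ orthogonal to~$p_{21}$ is non-isotropic and lies in~$K_2^\perp$. It extends to a matching triple with $v_3=0$, so $P_{12}$ is nondegenerate. This is the first exception.

Otherwise there are at most two parameters. Here $n_1=0$ requires $p_{23}=p_{32}=0$, while $n_2=0$ requires $p_{31}=0$, and $n_3=0$ requires $p_{21}=0$. Each of these conditions leaves at most one parameter, and they cannot all hold. If none holds, the type is~111.

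\item $(1,1,1)$. The dimension is 18 plus at most six parameters. A type other than~111 requires a tight pair, which leaves at most five. Type~000 requires all three pairs to be tight; assume that we have this type.

Suppose some component vanishes, say $p_{13}=0$. Then $p_{21}$, and so~$p_{23}$, is isotropic. Either $p_{23}=0$, or $p_{32}$ is isotropic too. In both cases at most two parameters remain.

If no component vanishes, they are all non-isotropic or all isotropic. In the first case, $J_1$ lies in the nondegenerate plane spanned by $p_{12}$ and~$p_{13}$. This plane meets~$K_1^\perp$ in~$K_1$, so $n_1=1$, a contradiction. The second case is the second exception.

\item $(0,1,2)$. The dimension is 19 plus at most three parameters, so only type~000 needs attention. It requires $\dim J_1=2$. Then $K_3$ is a sum of two isotropic lines, one of which contains~$\bar p_{23}$, and at most one parameter remains.
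\end{itemize}
All other values give dimension at most~20. This proves~\eqref{goal}.

Finally, take a realization of~$\fV_0$ in the second exceptional piece. After inner interchanges, $K_a$ is spanned by $z_a-\lambda_az_{a+1}$ with $\lambda_a\ne0$. So $\W_a=(z_a-\lambda_az_{a+1})\W'_a$, where $\W'_a$ does not contain~$z_{a+1}$. Being proportional to a derivative of~$\W_a$, the element~$\W'_a$ is quasi-Gaussian. The integral equals $\pm(1-\lambda_1\lambda_2\lambda_3)\prod_a\W'_a|_{z_a=0}$ and must be a nonzero constant. Hence each $\W'_a|_{z_a=0}$ is a nonzero constant, and \eqref{gauss} shows that $\W'_a$ is a multiple of some $1+z_a\xi_a$.
\end{proof}

\section{The relations that come from 2-cocycles}\label{s:cocycle}

\subsection{The construction}

Write $Z^2(\cdot)$ for the space of complex 2-cocycles on a simplex. It is convenient to label a triangle by the vertices it omits. For a 2-cochain~$\eta$ we put
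\[
\eta^{ijk}=\epsilon_{ijklmn}\,\eta(lmn)\qquad\text{(no summation)},
\]
where $\epsilon$ is the sign of the permutation. This array is antisymmetric, and the cocycle condition on~$t_{ij}$ is $\sum_k\eta^{ijk}=0$. So $Z^2(t_{ij})$ is the zero-sum hyperplane in a space~$\CC^4$ with basis~$\mathsf e_k$, $k\ne i,j$. If $t_{ij}$ has vertices $k,l,m,n$, the coboundary of the edge~$mn$ is $\pm(\mathsf e_k-\mathsf e_l)$.

Let $\Omega\in Z^2(\Delta^5)$ be nonzero on every triangle. Consider the quadratic forms
\begin{equation}\label{q}
q_{ij}(\eta)=\sum_{k\ne i,j}\frac{(\eta^{ijk})^2}{\Omega^{ijk}}\,.
\end{equation}
By antisymmetry,
\begin{equation}\label{qq}
q_{ji}=-q_{ij},\qquad\sum_{j\ne i}q_{ij}=0 .
\end{equation}
The form~$q_{ij}$ is nondegenerate on~$\CC^4$. The vector~$\Omega$ is isotropic for it and has orthogonal complement~$Z^2(t_{ij})$. Hence $q_{ij}$ descends to a nondegenerate form on the plane $Z^2(t_{ij})/\CC\Omega$.

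Put $\varepsilon_i=1$ for $i\ge4$ and $\varepsilon_i=-1$ for $i\le3$. Choose isometries
\[
\rho_{ij}\colon\ \bigl(Z^2(t_{ij})/\CC\Omega,\ \varepsilon_iq_{ij}\bigr)\to\V_{t_{ij}}
\]
with $\rho_{ji}=\rho_{ij}$ for boundary tetrahedra and $\rho_{ji}=\bar\rho_{ij}$ for inner ones. This is possible by~\eqref{qq}, and different choices differ by a gauge transformation. Let
\begin{equation}\label{rho}
\rho_i=\bigoplus_{j\ne i}\rho_{ij}\colon\ Z^2(\sigma_i)\to\bigoplus_{t\subset\sigma_i}\V_t .
\end{equation}

If a cocycle is a multiple of~$\Omega$ on each of two tetrahedra with a common triangle, the two factors coincide. We will use this repeatedly. It shows that the kernel of~$\rho_i$ is~$\CC\Omega$. The image of~$\rho_i$ is thus five-dimensional, and it is isotropic by~\eqref{qq}. So it defines a weight of~$\sigma_i$, which depends only on the data inside~$\sigma_i$.

\subsection{Regular weights}

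Following~\cite{K}, an \emph{edge operator}~$d_b$ of a weight is an element of its annihilator whose components vanish on the two tetrahedra not containing the edge~$b$.

\begin{dfn}
A weight is \emph{regular} if it has edge operators such that $\langle d_b,d_{b'}\rangle_t\ne0$ whenever $b$ and~$b'$ are distinct adjacent edges of a tetrahedron~$t$.
\end{dfn}

The next lemma is an exact version of \cite[Theorems 3 and~4]{K}. Its proof follows the plan of those theorems and of \cite[Lemmas 1--3]{coeff}, with a short argument in place of the computer calculation.

\begin{lemma}\label{l:reg}
A weight of~$\sigma_i$ is given by~\eqref{rho}, for some nowhere vanishing cocycle on~$\sigma_i$, if and only if it is regular. The edge operators of a regular weight, the map~$\rho_i$ and the cocycle are unique up to factors. Regular weights form a Zariski open set.
\end{lemma}

\begin{proof}
For a weight given by~\eqref{rho}, take $d_b=\rho_i(\delta b)$. By~\eqref{q}, $\langle d_b,d_{b'}\rangle_t=\pm1/\Omega(s)$, where $s$ is the triangle spanned by $b$ and~$b'$. So the weight is regular. Conversely, let $L$ be the annihilator of a regular weight.

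\emph{Uniqueness of edge operators.} Opposite edges of a tetrahedron~$t$ lie together in no other 3-face, so their operators have orthogonal $t$-components. If $b,b'$ are adjacent in~$t$, the edge opposite~$b$ is adjacent to~$b'$. Hence the $t$-components of $d_b$ and~$d_{b'}$ are linearly independent. An element of $L\cap(\V_t\oplus\V_{t'})$ is orthogonal to~$d_b$ for the three edges $b\subset t$, $b\not\subset t'$. So its $t$-component vanishes, and likewise its $t'$-component. Therefore $L$ projects onto every $\V_t\oplus\V_{t'}$, and the kernels of these projections, which are the spaces of edge operators, are lines. These lines depend algebraically on~$L$ as long as the projections are onto, so regularity is an open condition.

\emph{Normalization.} The four operators $d_{kl}=d_{lk}$ at a vertex~$k$ lie in the three-dimensional kernel of the projection to the tetrahedron opposite~$k$. Any three of them are independent, as one sees on a tetrahedron containing exactly two of the three edges. So there is a relation $\sum_l\beta_{kl}d_{kl}=0$ with all $\beta_{kl}\ne0$.

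Fix a triangle~$klm$ in a tetrahedron~$t$. Put $\alpha_k=\langle d_{kl},d_{km}\rangle_t$, and define $\alpha_l$, $\alpha_m$ similarly. Pairing the $t$-component of the relation with~$d_{lm}$ gives $\beta_{kl}\alpha_l=-\beta_{km}\alpha_m$. Multiplying the three cyclic versions of this equality, we get
\[
\beta_{kl}\beta_{lm}\beta_{mk}=-\beta_{lk}\beta_{ml}\beta_{km}.
\]
So $-\beta_{kl}/\beta_{lk}$ is a multiplicative 1-cocycle on a simplex, and the five relations can be rescaled to make $\beta_{kl}=-\beta_{lk}$. The map $kl\mapsto\beta_{kl}d_{kl}$ on 1-cochains then kills the coboundaries. It therefore defines a map $\rho_i\colon Z^2(\sigma_i)\to L$ sending each~$\delta b$ to a nonzero edge operator. Its $t_{ij}$-component factors through a map~$\rho_{ij}$ on~$Z^2(t_{ij})$.

At a vertex of~$t_{ij}$, three pairwise independent vectors~$\rho_{ij}(\delta b)$ sum to zero. It follows that
\begin{equation}\label{rigid}
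\parbox{0.8\textwidth}{a linear map on $Z^2(t_{ij})$ that sends every~$\delta b$ to a multiple of~$\rho_{ij}(\delta b)$ is a multiple of~$\rho_{ij}$.}
\end{equation}
In particular, $\rho_i$ is unique up to a factor.

\emph{The cocycle.} Pull the scalar product back to~$Z^2(t_{ij})$. As $\mathsf e_k-\mathsf e_l$ is orthogonal to $\mathsf e_m-\mathsf e_n$, the nonzero number $c_{jk}=\langle\mathsf e_k-\mathsf e_l,\mathsf e_k-\mathsf e_m\rangle$ does not depend on $l$ and~$m$. It follows that the pulled back form is $\sum_kc_{jk}(\eta^{ijk})^2$. It has rank~2, and a vector in its radical must be proportional to $(1/c_{jk})_k$. Hence $\sum_k1/c_{jk}=0$, and this vector spans the kernel of~$\rho_{ij}$.

Two edges of the triangle $t_{ij}\cap t_{ik}$ lie together only in these two 3-faces, and their operators are orthogonal. This gives $c_{jk}=-c_{kj}$. So $\Omega^{ijk}=\varepsilon_i/c_{jk}$ is a nowhere vanishing cocycle on~$\sigma_i$, and $\rho_i$ has the form~\eqref{rho}. The cocycle is unique up to a factor because it spans the kernel of~$\rho_i$.
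\end{proof}

\begin{remark}
The operators~$\rho_i(\delta b)$ obey the vertex relations and the additional relation expressing $\rho_i(\Omega)=0$. Thus, for a generic weight, $\Omega|_{\sigma_i}$ is the cocycle attached to it in~\cite{K}.
\end{remark}

\subsection{The exact parameterization}

\begin{theorem}\label{th:cocycle}
\begin{enumerate}\itemsep 0pt
\item\label{i:c1} For every nowhere vanishing $\Omega\in Z^2(\Delta^5)$, the six weights~\eqref{rho} form a relation. Two such \emph{cocycle relations} are gauge equivalent if and only if their cocycles are proportional.
\item\label{i:c2} If $\Omega$ vanishes on the triangle~$456$ and nowhere else, the three left-hand weights~\eqref{rho} cannot be completed to a relation.
\item\label{i:c3} A relation is a cocycle relation if and only if the three weights on one of its sides are regular. All six weights are then regular.
\end{enumerate}
\end{theorem}

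\begin{proof}
\ref{i:c1} For each $\eta\in Z^2(\Delta^5)$, the vectors~$\rho_i(\eta)$ form matching triples on both sides, with the same boundary part. If this part is zero, then some $\eta-c\,\Omega$ vanishes on all triangles except possibly $123$ and~$456$, and the cocycle condition makes it zero there too. So the boundary parts fill a nine-dimensional space $\fV\cong Z^2(\Delta^5)/\CC\Omega$. The proof of Lemma~\ref{l:reg} shows that all $K_a=0$. By Lemma~\ref{l:glue}, both integrals are nonzero and have the annihilator~$\fV$. The second assertion follows from the uniqueness in Lemma~\ref{l:reg}, and from the fact that a factor in~$\Omega$ is absorbed by a common factor in all the~$\rho_{ij}$.

\ref{i:c2} The l.h.s.\ still has the annihilator $\fV\cong Z^2(\Delta^5)/\CC\Omega$. We apply Lemma~\ref{l:planes} to the columns. An element of~$\fV$ vanishing on column~3 has a representative with $\eta^{3ik}=0$ for all $i\ge4$ and all~$k$. The cocycle condition then gives $\eta^{312}=0$. If the element vanishes on column~2 as well, $\eta$ is a multiple of the coboundary of the edge~23. So the elements supported in column~1 form a line, and similarly for the other columns.

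For an element vanishing on column~3, the scalar square of its part in column~1 is
\[
\sum_{i\ge4}q_{i1}(\eta)=\sum_{i\ge4}\frac{(\eta^{12i})^2}{\Omega^{12i}},\qquad\text{where}\quad\sum_{i\ge4}\eta^{12i}=0 .
\]
As $\Omega^{123}=\Omega(456)=0$, the vector $(\Omega^{12i})_{i\ge4}$ lies in this zero-sum plane, and it belongs to the radical of the form. So the column analogue of~$P_{12}$ is degenerate, and there is no r.h.s.

\ref{i:c3} By symmetry, it is enough to consider a relation with regular weights on $\sigma_4,\sigma_5,\sigma_6$. Let $\rho_4,\rho_5,\rho_6$ be the maps given by Lemma~\ref{l:reg}. For $j=1,2,3$, let $b_j$ be the edge of the triangle~123 opposite vertex~$j$. By Theorem~\ref{th:side} for the r.h.s., $\fV$ has a nonzero element supported in column~$j$. It comes from a matching triple on the l.h.s., whose members must be edge operators for~$b_j$, say $\lambda_{ij}\rho_i(\delta b_j)$. The inner components of~$\rho_i(\delta b_j)$ are nonzero, so all $\lambda_{ij}\ne0$. Rescale the~$\rho_i$ to make $\lambda_{i1}=1$.

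On an inner tetrahedron~$t_{ii'}$, the vectors $\rho_{i'i}(\delta b)$ and~$\bar\rho_{ii'}(\delta b)$ are proportional for $b=b_1,b_2,b_3$. By orthogonality, they are proportional for the three opposite edges too. Now \eqref{rigid} and our normalization give $\rho_{i'i}=\bar\rho_{ii'}$. A form~\eqref{q} on~$Z^2(t_{ii'})$ determines its coefficients, so the three cocycles agree on the inner tetrahedra.

They therefore make a cocycle on the l.h.s. This is a ball containing all edges of~$\Delta^5$, so the cocycle is a coboundary and extends to some $\Omega\in Z^2(\Delta^5)$. The only triangle outside the l.h.s.\ is~456, and $\Omega(456)\ne0$ by~\ref{i:c2}. By~\ref{i:c1}, our l.h.s.\ is part of a cocycle relation. The type of~$\fV$ with respect to columns is~222 by~\eqref{nk}. So Lemma~\ref{l:planes} shows that the given r.h.s.\ differs from that of the cocycle relation by an inner gauge transformation.
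\end{proof}

Thus the gauge classes of relations with a regular side correspond bijectively to the points of the complement of 20 hyperplanes in~$\mathbb P^9$.

\begin{remark}
In item~\ref{i:c2}, the l.h.s.\ is a limit of right-hand sides without being one. This is an instance of the non-closedness of tensor networks with loops, cf.~\cite{LQY}.
\end{remark}

\section{A dimension estimate}\label{s:est}

\subsection{The strata and the statement}

Let $\fV$ annihilate an exponent~\eqref{gauss} in the nine boundary variables. Split~$F$ into $3\times3$ blocks~$F_{aa'}$ according to the rows of table~\eqref{table}, and put
\[
B=B(F)=(F_{12},F_{13},F_{23})\in\CC^{27}.
\]
Let $\pi(B)\in\CC^{18}$ be the collection of off-diagonal entries of these three blocks. These are the entries~$F_{tt'}$ for which the cells $t$ and~$t'$ share neither a row nor a column.

Let $A_a\subset\CC^3$ be spanned by the columns of $F_{aa'}$ and~$F_{aa''}$, so that $F_{aa'}\in A_a\otimes A_{a'}$. The operator $\sum_tu_t(\partial_t+\sum_{t'}F_{tt'}x_{t'})$ lies in~$R_a$ exactly when $u$ is supported in row~$a$ and is orthogonal to~$A_a$ for the standard bilinear form. Hence $n_a=\dim A_a$.

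We assume all $n_a\le2$. If $n_a=2$, write $A_a=u_a^\perp$. If $n_a=1$, write $A_a=\CC w_a$. In both cases let $c_a$ be the number of zero coordinates of the defining vector. A \emph{stratum} is a nonempty set of all~$B$ with given~$n_a$ and given positions of these zeros. It is open in a vector bundle over a torus, so it is smooth and irreducible, of dimension
\[
\sum_{n_a\ne0}(2-c_a)+\sum_{a<a'}n_an_{a'}.
\]

\begin{dfn}
A set~$D$ of cells is \emph{admissible} if it lies in one row, or lies in one column, or is the whole table. We denote by $S_D\subset\CC^{18}$ the subspace where $F_{tt'}=0$ whenever $t$ or~$t'$ is in~$D$.
\end{dfn}

There are $1+9+18+6+1=35$ admissible sets. Every cell outside an admissible~$D$ is involved in some coordinate not vanishing on~$S_D$, so $S_D$ determines~$D$.

We attach a stratum~$X_D$ to each admissible~$D$. If row~$a$ meets~$D$, then $A_a$ is spanned by the basis vectors~$\mathsf e_j$ with $(a,j)\notin D$. Otherwise, $n_a=2$ and $c_a=0$. Clearly $\pi(X_D)\subset S_D$, and we have the following table.
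\begin{equation}\label{XD}
\begin{array}{l|ccc}
D&\text{type}&\dim X_D&\dim S_D\\ \hline
\text{empty}&222&18&18\\
\text{one cell}&222&16&14\\
\text{two cells in a column}&222&14&10\\
\text{a column}&222&12&6\\
\text{two cells in a row}&221&12&10\\
\text{a row}&220&8&6\\
\text{the whole table}&000&0&0
\end{array}
\end{equation}

We need also two kinds of \emph{exceptional} strata. In the first kind, the type is~222, and each~$u_a$ has exactly one zero, at a place~$j$ common to all rows. Such a stratum has dimension~15, and its image under~$\pi$ has dimension at most~12, because the $(j,j)$ entries of the blocks are free. In the second kind, the type is~221 and all $c_a=0$. Such a stratum has dimension~14.

\begin{theorem}\label{th:est}
Let $\Sigma$ be an irreducible constructible subset of a stratum of type~$n$. Then
\begin{equation}\label{est}
2\dim\Sigma-\dim\pi(\Sigma)+2e(n)\le18 .
\end{equation}
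Equality holds if and only if\/ $\Sigma$ is dense in some~$X_D$ or in an exceptional stratum. The set $\pi(X_D)$ is dense in~$S_D$, and the images of the exceptional strata have dimensions $12$ and~$14$, respectively.
\end{theorem}

We will prove this by counting pairs $(B,\tilde B)$ with $\pi(B)=\pi(\tilde B)$, beginning with a single block.

\subsection{One block}

Let $A,\tilde A\subset\CC^3$ be subspaces of the same dimension $m\in\{1,2\}$, whose defining vectors have their $c$ zeros at the same places. Such pairs depend on $4-2c$ parameters. Let $A',\tilde A'$ be another such pair, with numbers $m'$ and~$c'$. Put
\[
\kappa=\dim\bigl\{(M,\tilde M)\in(A\otimes A')\times(\tilde A\otimes\tilde A')\colon M-\tilde M\text{ is diagonal}\bigr\}.
\]
For planes $A=u^\perp$ and $\tilde A=\tilde u^\perp$, we write $r_j=\tilde u_j/u_j$ when $u_j\ne0$, and we define~$r'_j$ similarly.

\begin{lemma}\label{l:block}
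Let $U$ be an irreducible family of quadruples $(A,\tilde A,A',\tilde A')$ with fixed positions of zeros and constant~$\kappa$. Assume that each of the two pairs, if it consists of lines, varies in a family of dimension at most~$3$. Then
\begin{equation}\label{block}
\dim U+2\kappa\le4+2mm'.
\end{equation}
For $m=m'=2$, equality implies one of the following:
\begin{itemize}\itemsep 0pt
\item[\rm(a)] $c=c'=0$, and either $\dim U=8$, or $\dim U=6$ and $r\propto r'$, or $\dim U=4$, $A=\tilde A$ and $A'=\tilde A'$;
\item[\rm(b)] $\{c,c'\}=\{0,2\}$ and $\dim U=4$;
\item[\rm(c)] $c=c'\ge1$, the zeros of $u$ and~$u'$ are at the same places, $A=\tilde A$, $A'=\tilde A'$, and $\dim U=4-2c$.
\end{itemize}
For $m=2$, $m'=1$, equality implies one of the following:
\begin{itemize}\itemsep 0pt
\item[\rm(d)] $c=0$, $c'=2$ and $\dim U=4$;
\item[\rm(e)] $c=c'=0$, $A'=\tilde A'$, and either $\dim U=6$, or $\dim U=4$ and $A=\tilde A$.
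\end{itemize}
\end{lemma}

\begin{proof}
Put $\tau=\dim U+2\kappa$. We may replace~$U$ by a dense open subset. Let $N,\tilde N\subset\CC^6$ be the spaces of off-diagonal parts of $A\otimes A'$ and $\tilde A\otimes\tilde A'$, and let $\iota$ be the number of basis vectors~$\mathsf e_j$ in $A\cap A'$. The diagonal matrices in $A\otimes A'$ form a space of dimension~$\iota$, so
\[
\dim N=mm'-\iota,\qquad\kappa=2\iota+\dim(N\cap\tilde N).
\]
In particular, $\kappa\le mm'+\iota$, with equality only if $N=\tilde N$.

\medskip\noindent\emph{Two planes.} We may assume $c\ge c'$, and must show $\tau\le12$.

Let $c\le1$ and $c'=0$. Then $\iota=0$, and the annihilator of~$N$ consists of the matrices $u_ju'_k(\lambda_j-\lambda_k)$, $\lambda\in\CC^3$. So $\kappa-2$ is the dimension, modulo constants, of the space of $\mu\in\CC^3$ for which some~$\lambda$ satisfies
\[
\lambda_j-\lambda_k=r_jr'_k(\mu_j-\mu_k)\qquad\text{whenever }u_j\ne0 .
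\]
Note that $r_jr'_k=r_kr'_j$ if $u_ju_k\ne0$ and $\mu_j\ne\mu_k$.
\begin{itemize}\itemsep 0pt
\item If $\kappa=2$, we use $\dim U\le8-2c$.
\item If $\kappa=3$ and $c=0$, a nonconstant~$\mu$ gives $r\propto r'$, so $\dim U\le6$.
\item If $\kappa=3$ and, say, $u_3=0$, we get $r_1r'_2=r_2r'_1$ when $\mu_1\ne\mu_2$, and $r_1=r_2$ when $\mu_1=\mu_2\ne\mu_3$. So $\dim U\le5$.
\item If $\kappa=4$, taking $\mu=\mathsf e_j$ for the indices with $u_j\ne0$ shows that $r'$, and then~$r$, is constant. So $A=\tilde A$, $A'=\tilde A'$ and $\dim U\le4-c$.
\end{itemize}
This gives the bound, with equality only in case~(a).

Let $c=c'=1$, so $\dim U\le4$. If $u_j=0$, the off-diagonal parts of the $j$-th columns of matrices in $A\otimes A'$ fill the line orthogonal to the nonzero part of~$u$. So $N$ determines~$A$, and likewise~$A'$. For $\iota=0$, either $\kappa\le3$, or $\kappa=4$ and $\dim U\le2$; thus $\tau\le10$. For $\iota=1$, say $u_3=u'_3=0$, the space~$N$ is a sum of three lines, lying in the planes of $(M_{13},M_{23})$, $(M_{31},M_{32})$ and $(M_{12},M_{21})$. The first two determine $A$ and~$A'$. If exactly $s$ of the equalities $A=\tilde A$, $A'=\tilde A'$ hold, then $\kappa\le3+s$ and $\dim U\le4-s$. So $\tau\le10+s$, and $\tau=12$ only in case~(c).

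Let $c=2$. Then $\dim U\le4-2c'$ and $\kappa\le4+\iota\le4+c'$, which gives the bound. Equality requires $\iota=c'$ and $N=\tilde N$. For $c'=0$ and $c'=2$ we get (b) and~(c). For $c'=\iota=1$, the row in which both $u$ and~$u'$ have a zero shows that $N$ determines~$A'$. Then $\dim U\le1$, and the inequality is strict.

\medskip\noindent\emph{A plane and a line.} Here $M=\xi\otimes w$ with $\xi\perp u$, and we must show $\tau\le8$.

Let $c'=2$, so $w=\mathsf e_j$ and $\dim U\le4-2c$. For $c=0$ we have $\kappa\le2$, and equality gives~(d). For $c=2$ we have $\tau\le6$. For $c=1$, either $\kappa\le2$, or $u_j=0$ and $N=\tilde N$, which forces $A=\tilde A$; thus $\tau\le7$.

Let $c'\le1$, so $\iota=0$. If $\kappa=0$, then $\tau\le4+3$. Assume $\kappa\ge1$. If $A'=\tilde A'$, take $\tilde w=w$. The off-diagonal part of $\xi\otimes w$ determines~$\xi$, so $\kappa=\dim(A\cap\tilde A)$. Thus either $\kappa=1$ and $\dim U\le6-2c-c'$, or $\kappa=2$ and $\dim U\le4-c-c'$. Equality gives~(e).

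Now let $A'\ne\tilde A'$, and consider a nonzero pair $(M,\tilde M)$. If $c'=0$, a nonzero $j$-th row of~$M$ forces $w$ and~$\tilde w$ to be proportional outside the place~$j$. This can happen for only one~$j$. So $\xi\propto\mathsf e_j$, whence $\kappa=1$, $c\ge1$ and $\dim U\le2+3$. If $c'=1$, say $w_3=0$, then $\xi_3=\tilde\xi_3=0$. For $c=2$ we have $\dim U\le2$ and $\kappa\le2$. For $c\le1$ we have $\kappa=1$. Here $\dim U\le4$ if $c=1$, while for $c=0$ the condition $(u_1w_1:u_2w_2)=(\tilde u_1\tilde w_1:\tilde u_2\tilde w_2)$ gives $\dim U\le5$. In all these cases $\tau\le7$.

\medskip\noindent\emph{Two lines.} We must show $\tau\le6$. For $\kappa=0$ this follows from the assumption. If $\kappa=2$, then $\iota=1$ and $U$ is a point. Let $\kappa=1$. If $c+c'\ge2$, then $\dim U\le4$. If $c+c'\le1$, say $c'=0$, two nonzero rows of the off-diagonal part of $w\otimes w'$ determine~$\CC w'$, and then $\CC w$ is determined too. So again $\dim U\le4$.
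\end{proof}

\subsection{Three blocks}

\begin{lemma}\label{l:two}
Let $X$ be a stratum of type $222$ or~$221$ with all $c_a=0$. There is an irreducible family of pairs $B\ne\tilde B$ in~$X$, with $\pi(B)=\pi(\tilde B)$, whose first members are dense in~$X$.
\end{lemma}

\begin{proof}
For type~222, put $\varphi=\pi$. For type~221, with $n_3=1$, let $\varphi$ forget only the diagonal of~$F_{12}$. Its target is the product of~$\CC^6$ and the eight-dimensional variety of $6\times3$ matrices of rank one. In both cases $\varphi$ is a map between smooth varieties of equal dimension, and $\pi$ factors through it. It suffices to find $B\ne\tilde B$ such that $\varphi(B)=\varphi(\tilde B)$ and $\mathrm d\varphi$ is injective at~$B$. Indeed, by the inverse function theorem, every point near~$\tilde B$ then has a partner near~$B$.

Let $T$ be the cyclic permutation matrix, $\zeta$ a primitive cube root of unity, and $v_\pm$ eigenvectors of~$T$ with eigenvalues~$\zeta^{\pm1}$. Take
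\[
F_{12}=T-1,\quad\tilde F_{12}=T-\zeta,\qquad u_1=u_2=(1,1,1),\quad\tilde u_1=v_-,\quad\tilde u_2=v_+ .
\]
For type~222, take also $u_3=(1,1,1)$, $\tilde u_3=v_-$ and
\[
F_{23}=T-1,\quad\tilde F_{23}=T-\zeta^{-1},\quad F_{13}=T+T^{-1}-2,\quad\tilde F_{13}=T+T^{-1}+1 .
\]
For type~221, take instead $w_3=(1,1,1)$ and
\[
F_{13}=\tilde F_{13}=v_-\otimes w_3,\qquad F_{23}=\tilde F_{23}=v_+\otimes w_3 .
\]

Consider a tangent vector in the kernel of~$\mathrm d\varphi$ at~$B$. Differentiate the equalities $F_{aa'}^{\mathrm T}u_a=0=F_{aa'}u_{a'}$, for $n_a=n_{a'}=2$. As $\dot F_{aa'}$ is diagonal, we get $F_{aa'}^{\mathrm T}\dot u_a=F_{aa'}\dot u_{a'}$. Modulo $(1,1,1)$, this gives $\dot u_2\equiv-T^{-1}\dot u_1$. For type~222 it gives also $\dot u_3\equiv-T^{-1}\dot u_2$ and $\dot u_3\equiv\dot u_1$. For type~221 we have $\dot u_1\perp v_-$ and $\dot u_2\perp v_+$, so $\dot u_1$ and~$\dot u_2$ are congruent to multiples of $v_-$ and~$v_+$, respectively. In both cases all $\dot u_a\equiv0$, and hence $\dot B=0$.
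\end{proof}

Let $x,y,z$ be maps defined on an irreducible variety, and let $h$ denote the dimension of the image of a collection of them. This is a transcendence degree, so
\begin{equation}\label{sub}
h(x,y,z)+h(x)\le h(x,y)+h(x,z).
\end{equation}
Adding the inequality $h(x,y,z)\le h(x)+h(y,z)$, we get the familiar Loomis--Whitney type bound
\begin{equation}\label{LW}
2h(x,y,z)\le h(x,y)+h(x,z)+h(y,z).
\end{equation}
Equality in~\eqref{LW} makes each of the three maps independent of the other two, so that $h(x,y,z)=h(x)+h(y)+h(z)$.

\begin{proof}[Proof of Theorem~\ref{th:est}]
Let $X$ be the stratum containing~$\Sigma$. Shrink~$\Sigma$ so that it is flat over its image under~$\pi$. Its fiber square over this image then has an irreducible component of dimension $2\dim\Sigma-\dim\pi(\Sigma)$ that dominates~$\Sigma$. So we consider an arbitrary irreducible family~$\Q$ of pairs $(B,\tilde B)$ in~$X$ with $\pi(B)=\pi(\tilde B)$, and prove that
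\begin{equation}\label{Q}
\dim\Q\le18-2e(n).
\end{equation}

Type~000 is trivial. For type~220 there is one nonzero block, and its determinant vanishes. Whatever the off-diagonal entries are, this is a nontrivial condition on the diagonal ones. So the fibers of~$\pi$ have dimension at most~2, and $\dim\Q\le6+4$. Equality in~\eqref{est} requires $\dim\Sigma=8$, that is, $\Sigma$ must be dense in~$X_D$ for a row~$D$.

For the other types, let $U$ be the family of collections $(A_a,\tilde A_a)_a$ coming from~$\Q$, and let $U_a$ and~$U_{aa'}$ be its projections. We may assume that the numbers~$\kappa_{aa'}$ of the three blocks are constant on~$U$. If $n_a=1$, then $\dim U_a\le3$. This is clear for $c_a\ge1$, and for $c_a=0$ a nonzero column of $F_{aa'}$ or~$F_{aa''}$ shows that $w_a$ and~$\tilde w_a$ have a common ratio of two coordinates. So Lemma~\ref{l:block} applies.

For type~110 we have $\kappa_{12}\ge1$, so $\dim\Q\le\dim U_{12}+\kappa_{12}\le5$, and \eqref{Q} is strict. If all $n_a\ge1$, then \eqref{LW} and~\eqref{block} give
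\[
\dim\Q\le\dim U+\sum_{a<a'}\kappa_{aa'}\le\frac12\sum_{a<a'}\bigl(\dim U_{aa'}+2\kappa_{aa'}\bigr)\le6+\sum_{a<a'}n_an_{a'} .
\]
The right-hand side is $18,14,11,9$ for the types $222,221,211,111$, while $18-2e(n)$ is $18,14,12,10$. This proves \eqref{Q} and~\eqref{est}.

By table~\eqref{XD} and the paragraph after it, each~$X_D$ and each exceptional stratum satisfies the inequality opposite to~\eqref{est}. So equality holds for them, and their images are as stated.

It remains to examine equality in~\eqref{Q} for the types 222 and~221. Then equality holds in~\eqref{block} for every block, $U$ is dense in $U_1\times U_2\times U_3$, and $\Q$ is dense in the vector bundle of all pairs over~$U$. Thus the closures of the~$U_a$ determine the closure of~$\Q$. Call~$U_a$ \emph{full} if it has dimension $4-2c_a$, and \emph{diagonal} if it is dense among the pairs with $A_a=\tilde A_a$.

Suppose some $c_a\ne0$. For type~222, cases (a)--(c) leave two possibilities. Either $X$ is exceptional and all~$U_a$ are diagonal, or $X=X_D$ with $D$ in a column and all~$U_a$ are full. For type~221, cases (d) and~(e) show that $X=X_D$ with $D$ two cells in a row, and that all~$U_a$ are full. In each case the closure of~$\Q$ is unique. It must then be the one obtained from $\Sigma=X$, so $\Q$ dominates~$X$.

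Suppose all $c_a=0$. The middle possibility in~(a) is excluded: if $r\propto r'$ on a product $U_a\times U_{a'}$, then both are constant up to factors, and the dimension is at most~4. So the~$U_a$ with $n_a=2$ are all diagonal or all full. By~(e), a~$U_a$ with $n_a=1$ is diagonal. This leaves two possible closures of~$\Q$. The first is the diagonal of $X\times X$, so the second must be the closure of the family in Lemma~\ref{l:two}. Both dominate~$X$.

Hence equality in~\eqref{est} always forces~$\Sigma$ to be dense in one of the listed strata.
\end{proof}

\section{All the 3--3 relations}\label{s:all}

\subsection{The five families}\label{ss:fam}

We now construct a family of relations for each admissible set~$D$. If $D$ is the whole table, the family consists of the weights~\eqref{trivial} on the l.h.s.\ together with similar weights, having independent parameters, on the r.h.s.

Otherwise, $D$ has $d\le3$ cells. Call a row or column \emph{free} if it does not meet~$D$. To each free row and each free column we attach, as in~\cite{KS}, an operator supported in it:
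\begin{equation}\label{gh}
g_a=\sum_{t\in\text{row }a}u_t(\partial_t+y_tx_t),\qquad h_j=\sum_{t\in\text{column }j}u'_t(\partial_t-y_tx_t).
\end{equation}
Here all $u_t$ and~$u'_t$ are nonzero, each operator is taken up to a factor, and there is one number~$y_t$ for each $t\notin D$. Different operators~\eqref{gh} are orthogonal. Conversely, any mutually orthogonal operators with these supports and with nonzero coefficients of all the~$\partial_t$ involved have this form. They are isotropic when
\begin{equation}\label{y}
\sum_{t\in\text{row }a}u_t^2y_t=0,\qquad\sum_{t\in\text{column }j}u_t'^{\,2}y_t=0 .
\end{equation}

For $d\ge1$, every free row or column has a cell lying in no other free row or column. So the operators~\eqref{gh} are linearly independent, and so are the linear equations~\eqref{y} for the~$y_t$. For $d=0$, the same holds unless the $3\times3$ matrix $(u_t^2/u_t'^{\,2})$ has rank one, and we exclude that case.

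Let $Z_D$ be the set of Lagrangian spaces~$\fV$ in the even component that contain the~$\partial_t$ for $t\in D$ and some such operators~\eqref{gh}. Let $f$ be the number of free rows and columns, and put $m=9-d-f$. We have $2f$ parameters for $u$ and~$u'$, then $m$ for~$y$, and $m(m-1)/2$ for completing the operators to~$\fV$. So $Z_D$ is the image of an irreducible variety of the following dimension:
\begin{equation}\label{ZD}
\begin{array}{c|cccc}
d&0&1&2&3\\ \hline
f&6&4&3&2\\
2f+m+m(m-1)/2&18&18&16&14
\end{array}
\end{equation}
The \emph{family of\/~$D$} is obtained by taking a generic $\fV\in Z_D$ and building the weights on both sides as in Lemma~\ref{l:planes}. The proof below shows that this is possible.

\subsection{The irreducible components}

\begin{theorem}\label{th:main}
\begin{enumerate}\itemsep 0pt
\item\label{i:m1} Every irreducible component of\/~$\Sol$ has dimension~$24$.
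\item\label{i:m2} At a generic point of a component, the idle tetrahedra form an admissible set~$D$.
\item\label{i:m3} The components with a given~$D$ are permuted transitively by the gauge group. Their union is the closure of the set of gauge transforms of the family of\/~$D$.
\item\label{i:m4} Each of the $35$ admissible sets occurs.
\end{enumerate}
In particular, up to gauge transformations, permutations of rows and of columns, and exchange of the two sides, $\Sol$ has exactly five irreducible components, with $|D|=0,1,2,3,9$.
\end{theorem}

We mark by a prime the objects of Section~\ref{s:est} formed with columns in place of rows. Note that $\pi(B(F))$ and $\pi'(B'(F))$ are the same 18 entries of~$F$.

\begin{lemma}\label{l:match}
Let $X$ and~$X'$ be strata for rows and for columns that give equality in Theorem~\ref{th:est}. If their images in~$\CC^{18}$ have the same closure, then $X=X_D$ and $X'=X'_D$ for one admissible~$D$.
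\end{lemma}

\begin{proof}
On an exceptional stratum, no~$A_a$ lies in a coordinate plane. So its image lies in no coordinate hyperplane. The image is not dense either, hence its closure is none of the~$S_D$. As $S_D$ determines~$D$, it remains to exclude the case where $X$ and~$X'$ are both exceptional. By dimension, they would be of the same kind.

For a cell $t=(a,j)$, consider the $2\times2$ minor of~$F$ between the other two cells of row~$a$ and the other two cells of column~$j$. It is a function on~$\CC^{18}$, and its definition is symmetric in rows and columns, up to sign. On~$X$, the two columns of this minor are generic vectors of~$A_a$ with the $j$-th coordinate deleted. So it vanishes identically exactly when $n_a=1$ or $\mathsf e_j\in A_a$. The cells with vanishing minor thus form a column for the first kind and a row for the second kind. For~$X'$ it is the other way round.
\end{proof}

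\begin{proof}[Proof of Theorem~\ref{th:main}]
\ref{i:m1} Let $\mathcal C$ be a component. After boundary interchanges, the common value of the two sides has the form~\eqref{gauss} at a generic point of~$\mathcal C$. Pass to a dense open subset on which this holds, and on which $B(F)$ and~$B'(F)$ stay in fixed strata, of types $n$ and~$n'$. Let $Z$, $\Sigma$, $\Sigma'$ and~$S$ be the sets of values of $F$, $B$, $B'$ and~$\pi(B)$. By~\eqref{sub},
\[
\dim Z\le\dim\Sigma+\dim\Sigma'-\dim S .
\]
Now \eqref{lower} and Theorems \ref{th:fiber} and~\ref{th:est} give
\begin{align*}
24\le\dim\mathcal C&\le6+e(n)+e(n')+\dim Z\\
&\le6+\tfrac12\bigl(2\dim\Sigma-\dim S+2e(n)\bigr)+\tfrac12\bigl(2\dim\Sigma'-\dim S+2e(n')\bigr)\le24 .
\end{align*}

\ref{i:m2} All these inequalities are thus equalities. By Theorem~\ref{th:est} and Lemma~\ref{l:match}, the sets $\Sigma$, $\Sigma'$ and~$S$ are dense in $X_D$, $X'_D$ and~$S_D$ for some admissible~$D$. Let $t\in D$. The definition of~$X_D$ gives $F_{tt'}=0$ for $t'$ outside the row of~$t$, and that of~$X'_D$ gives the same for $t'$ outside its column. So $\partial_t\in\fV$. For $t\notin D$, some~$F_{tt'}$ is generically nonzero, because $S$ is dense in~$S_D$. Such a~$t$ is not idle.

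\ref{i:m3} If $D$ is the whole table, then $\fV=\fV_0$, and the assertion follows from Theorem~\ref{th:fiber}. Otherwise, $\dim Z=18-e(n)-e(n')$, and by~\eqref{XD} this is the number in the last line of~\eqref{ZD}. By the definition of $X_D$ and~$X'_D$, each~$\fV$ coming from~$Z$ contains operators~\eqref{gh} satisfying~\eqref{y}.

For $d=0$, the excluded case where $(u_t^2/u_t'^{\,2})$ has rank one cannot be generic. Indeed, it leaves 8 parameters for $u,u'$ and 4 for~$y$. If the six operators are independent, this gives at most $8+4+3=15$ parameters for~$\fV$. If they are dependent, then $y=0$ and they span a five-dimensional space, which gives at most $8+6=14$.

So $Z$ is dense in~$Z_D$. Over a dense open subset of the closure of~$Z_D$, consider the triples $(\fV,\Pi,\Pi')$, where $\Pi$ and~$\Pi'$ are nondegenerate planes as in Lemma~\ref{l:planes} for the two sides. They form an open subset of a fiber product of Grassmann bundles, hence an irreducible variety of dimension~18. The relations with a given triple form one orbit of the six-dimensional group of inner gauge transformations. So $\mathcal C$ dominates the variety of triples. This holds, after interchanges, for every component with the given~$D$, and the assertion follows.

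\ref{i:m4} For the whole table we have already exhibited a 24-dimensional family. Let $D$ be another admissible set. Changing the block~$F_{aa}$, or making a linear change of the variables in row~$a$, is a transformation in~$\OO(R_a)$. So the existence of a realization depends only on~$B(F)$.

We claim that a realization exists on a dense open subset of~$X_D$. By Theorem~\ref{th:side}, only type~222 needs checking, and there the condition is open. Some space of this type has a realization: take all $K_a=0$. Interchanges bring it to the form~\eqref{gauss}, and linear changes within the rows move the planes~$A_a$ to any prescribed position. This proves the claim, and the same holds for~$X'_D$.

Both open subsets dominate~$S_D$. So the matrices~$F$ with $B(F)$ in the first and $B'(F)$ in the second include a family that dominates~$S_D$ and has dimension
\[
\dim X_D+\dim X'_D-\dim S_D=18-e(n)-e(n').
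\]
By Lemma~\ref{l:planes}, the relations with one such~$F$ depend on $6+e(n)+e(n')$ parameters. We obtain a 24-dimensional family of relations whose generic set of idle tetrahedra is~$D$. By~\ref{i:m1}, its closure contains a component.
\end{proof}

\subsection{The place of the cocycle relations}

\begin{theorem}\label{th:closure}
The cocycle relations form a Zariski open subset of\/~$\Sol$, whose closure is the union of the components with $D=\emptyset$. This subset is not dense in~$\Sol$, but its closure contains every relation without idle tetrahedra.
\end{theorem}

\begin{proof}
Openness follows from Lemma~\ref{l:reg} and Theorem~\ref{th:cocycle}. For a cocycle relation, $\fV\cong Z^2(\Delta^5)/\CC\Omega$ projects onto every boundary plane~$\V_t$, so no tetrahedron is idle. The closure is thus a nonempty gauge invariant union of components with $D=\emptyset$. By Theorem~\ref{th:main}, it contains all of them, and there are other components. Finally, the condition that $t$ be idle is closed. So every point of a component with $D\ne\emptyset$ has an idle tetrahedron.
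\end{proof}

\begin{remark}
In the family with $d=1$, $2$ or~$3$ idle tetrahedra, the weights do not contain the idle variables, so the gauge orbits have dimension at most $15-d$. These families therefore have at least $10$, $11$ and~$12$ parameters modulo the whole gauge group, while the cocycle family has~9.
\end{remark}

\end{document}
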